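# Reachability in Two-Dimensional Vector Addition Systems *without* States is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blondin, Finkel, Göller, Haase and McKenzie proved that reachability in two-dimensional vector addition systems with states is PSPACE-complete, and asked about systems without states. Dimensions 3, 4 and 5 were settled in 2026, and dimension 2 remained open. We settle it. Reachability in stateless two-dimensional vector addition systems is PSPACE-complete in binary encoding and NL-complete in unary encoding. PSPACE-hardness holds even if every action has the form $(a,-a)$ and only one action has $a<0$. Coverability, boundedness and termination are also PSPACE-complete.

## 1. Introduction

A *$d$-dimensional vector addition system* ($d$-VAS) is a finite set $V\subseteq\mathbb Z^d$ of *actions*. A *run* is a sequence of vectors in $\mathbb N^d$ whose consecutive differences are actions. A $d$-VASS also has a finite-state control that restricts the order of actions, so a VAS is a VASS with one state. Given $V$, a source $\mathbf s$ and, where relevant, a target $\mathbf t$, we consider four problems.

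- *Reachability:* is there a run from $\mathbf s$ to $\mathbf t$?
- *Coverability:* is there a run from $\mathbf s$ to some $\mathbf t'\ge\mathbf t$?
- *Boundedness:* are only finitely many vectors reachable from $\mathbf s$?
- *Termination:* is every run from $\mathbf s$ finite?

Numbers are in binary unless stated otherwise, and $[a,b]$ denotes an interval of integers. We call a 2-VAS *conservative* if every action has the form $(a,-a)$. We call it *symmetric* if it is closed under swapping the two coordinates.

### 1.1 Best previously known results

The main theorem of Blondin et al. [1] is that reachability in 2-VASS is PSPACE-complete. They note the same for coverability and boundedness. Their lower bounds come from Fearnley and Jurdziński's theorem on bounded one-counter automata [6] and use an unbounded number of control states. Englert, Lazić and Totzke [5] proved that reachability in unary 2-VASS is NL-complete. Two recent preprints extend the PSPACE upper bound to 3-VASS [12, 13].

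The conclusion of [1] proposes studying reachability in $d$-VAS for $2\le d\le5$. The following is known.

- PSPACE-hardness for $d=5$ follows from [1], since three extra counters can simulate the states (Hopcroft and Pansiot [8]).
- Kamiński and Lasota [9] proved PSPACE-hardness for $d=3$, even for symmetric systems. This is the strongest previous lower bound.
- Membership in PSPACE was proved for $d=4$ by Chen, Fu and Zheng [3] and for $d=5$ by Chen, Fu and Fu [2]. The latter paper records PSPACE-completeness in binary and NL-completeness in unary for $d\in\{3,4,5\}$.

For $d=2$, binary reachability was only known to be NP-hard and in PSPACE. Chen, Fu and Fu [2, §1.2] ask whether it is PSPACE-complete in binary and NL-complete in unary, and remark that "a positive answer would be surprising".

### 1.2 New results

We answer both questions positively.

**Theorem 1.** *Reachability, coverability, boundedness and termination for 2-VAS are PSPACE-complete. Moreover:*

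1. *Reachability and coverability are PSPACE-hard for conservative 2-VAS in which exactly one action decreases the first counter.*
2. *Reachability is PSPACE-hard for symmetric 2-VAS.*

**Theorem 2.** *Reachability for 2-VAS in unary encoding is NL-complete, even for symmetric 2-VAS.*

Theorem 1 removes the control states from the main theorem of [1] and lowers the dimension in [9] from three to two. Dimension two is optimal unless NP = PSPACE, because reachability in 1-VASS is in NP [7]. Together with [2], the theorems complete the answer to the question in [1]: **for every $2\le d\le5$, reachability in $d$-VAS is PSPACE-complete in binary and NL-complete in unary.**

Theorem 1 comes from a result about a single counter. An *interval system* is a pair $(A,B)$, where $A\subseteq\mathbb Z$ is a finite set of *steps* and $B\ge1$ is an integer. Its graph has vertex set $[0,B]$ and an edge $x\to y$ whenever $y-x\in A$. The system is *solvable* if this graph has a walk from $0$ to $B$. It is *acyclic* if the graph has no nonempty closed walk.

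**Theorem 3.** *Solvability of interval systems is PSPACE-complete. It is PSPACE-hard even for acyclic systems with exactly one negative step.*

So the theorem of Fearnley and Jurdziński also holds without control states.

The new content is the lower bounds, which we prove directly from quantified Boolean formulas and graph reachability. The matching upper bounds come from two published results:

- **(U1)** Reachability in 2-VASS is in PSPACE in binary encoding [1] and in NL in unary encoding [5].
- **(U2)** For each fixed $d$, coverability and boundedness in $d$-VASS are in PSPACE (Rosier and Yen [10]; see also [1, §5.3]).

### 1.3 Method

Section 2 expresses the truth of a quantified formula by zero-sum tests on nested blocks of an exponentially long word. The idea of listing all plays of a strategy, and checking them by sums stored in the digits of one counter, is taken from [6]. There the control states schedule the tests.

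The new ingredient, in Section 3, is a way to schedule tests without states. One large negative step forces the positive steps to occur in groups that pass a prescribed test. The groups then act as the steps of another interval system, which is again stateless. The construction can therefore be nested, and each level costs only one additional step.

## 2. Block systems

A *block system* consists of a finite alphabet $\Gamma$ and a list of *tests* $(N_1,w_1),\dots,(N_m,w_m)$, where $m\ge1$. The $N_j$ are positive integers, each dividing the next, and they may be equal. Each $w_j:\Gamma\to\mathbb Z$ is a weight function. Throughout, functions on letters are extended additively to words. Define
$$
L_0=\Gamma,\qquad L_j=\{u\in L_{j-1}^{*} : |u|=N_j\text{ and }w_j(u)=0\}.
$$
By induction, $u\in L_m$ if and only if $|u|=N_m$ and $u$ passes every test. Passing test $j$ means that, when $u$ is cut into consecutive factors of length $N_j$, every factor has $w_j$-weight $0$.

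**Lemma 4.** *Deciding whether $L_m\neq\emptyset$ is PSPACE-hard.*

*Proof.* We reduce from the truth of a formula
$$\Phi=Q_nx_n\cdots Q_1x_1\,\varphi ,$$
where $n\ge1$, each $Q_i$ is $\forall$ or $\exists$, and $\varphi$ is a conjunction of clauses with three literals each. This problem is PSPACE-complete [11]. Note that $x_1$ is the innermost variable.

**Good lists.** Consider a list of $2^n$ assignments to $x_1,\dots,x_n$. Cut it into consecutive groups of $2^i$ assignments, and call these groups *$i$-blocks*. The list is *good* if:

- (a) every assignment satisfies $\varphi$;
- (b) for each $i$, the variable $x_i$ is constant on every $(i-1)$-block;
- (c) if $Q_i=\forall$, then $x_i$ has different values on the two halves of every $i$-block.

We claim that $\Phi$ is true if and only if a good list exists. For an assignment $\eta$ to $x_{i+1},\dots,x_n$, define an *$(i,\eta)$-list* to be a list of $2^i$ assignments extending $\eta$ that satisfies (a), and satisfies (b) and (c) for $x_1,\dots,x_i$.

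A $(0,\eta)$-list exists exactly when $\eta$ satisfies $\varphi$. For $i\ge1$, the $(i,\eta)$-lists are exactly the concatenations of an $(i-1,\eta[x_i\mapsto\beta])$-list and an $(i-1,\eta[x_i\mapsto\beta'])$-list, where $\beta\ne\beta'$ is required if $Q_i=\forall$. By induction, an $(i,\eta)$-list exists exactly when $Q_ix_i\cdots Q_1x_1\varphi$ holds under $\eta$. The case $i=n$ is the claim.

**Assignments as words.** Let $Z$ consist of the variables $x_1,\dots,x_n$, auxiliary variables $f_1,\dots,f_n$, and two auxiliary variables $g_c,h_c$ for each clause $c$. Put $r=|Z|$ and $\Gamma=Z\times\{0,1\}$. We view a word of length $r2^n$ as a list of $2^n$ *rows* of length $r$.

For each $z\in Z$, include a test of length $r$ in which $(z,0)$ and $(z,1)$ have weight $r-1$ and all other letters have weight $-1$. A row that mentions $z$ exactly $k$ times has weight $r(k-1)$. So these tests say that each row mentions each variable exactly once. Such a row describes an assignment $Z\to\{0,1\}$.

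For an integer affine form $\lambda=\kappa+\sum_{z\in Z}\kappa_z z$, define
$$
w_\lambda(z,\beta)=\begin{cases}\kappa_z\beta+\kappa&\text{if }z=x_1,\\ \kappa_z\beta&\text{otherwise.}\end{cases}
$$
The $w_\lambda$-weight of a row is the value of $\lambda$ on its assignment. The test $(r2^i,w_\lambda)$ therefore says that $\lambda$ sums to zero over every $i$-block of rows. We call this *testing $\lambda$ at height $i$*.

**The remaining tests.** Add the following tests, and then sort all tests by length.

1. For each clause $c=\ell_1\vee\ell_2\vee\ell_3$, test $\ell_1+\ell_2+\ell_3-g_c-h_c-1$ at height $0$. Here $\neg x$ is read as $1-x$.
2. For each $i$, test $x_i-2^{i-1}f_i$ at height $i-1$.
3. For each $i$ with $Q_i=\forall$, test $2x_i-1$ at height $i$.
4. Test the zero form at height $n$. This only ensures that $N_m=r2^n$.

Suppose a word passes all tests. The tests in item 1 give (a). By item 2, the sum of $x_i$ over an $(i-1)$-block is a multiple of $2^{i-1}$. The block has $2^{i-1}$ rows, so the sum is $0$ or $2^{i-1}$, which gives (b). Item 3 then gives (c). So a good list exists.

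Conversely, take a good list. In each assignment, choose $g_c,h_c$ so that $g_c+h_c+1$ is the number of true literals of $c$. Set $f_i=x_i$ in the first assignment of each $(i-1)$-block, and $f_i=0$ elsewhere. Writing these assignments as rows gives a word that passes all tests.

The block system, with numbers in binary, is computable in polynomial time. ∎

## 3. One negative step enforces one test

**Lemma 5.** *Let $B,K\ge1$ be integers. Let $I$ be a finite set of integer pairs $(\alpha,\rho)$ with $\alpha\ge1$ and $|\rho|\le2B\alpha$. Put $M=(2K+4)B$ and*
$$
\begin{aligned}
A&=\{\rho_1+\dots+\rho_k:\ (\alpha_1,\rho_1),\dots,(\alpha_k,\rho_k)\in I,\ \ \alpha_1+\dots+\alpha_k=K\},\\
\widehat A&=\{-KM\}\cup\{M\alpha+\rho:(\alpha,\rho)\in I\},\\
\widehat B&=KM+B,
\end{aligned}
$$
*where pairs may be repeated in the definition of $A$. Then:*

1. *$\widehat A$ has exactly one negative element.*
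2. *$(\widehat A,\widehat B)$ is solvable if and only if $(A,B)$ is solvable.*
3. *If $(A,B)$ is acyclic, then so is $(\widehat A,\widehat B)$.*

*Proof.* The set $A$ is finite because $k\le K$. Call $-KM$ the *down-step* and the steps $M\alpha+\rho$ *up-steps*. Every up-step is at least $(M-2B)\alpha>B$, which proves (1).

Call a vertex of $[0,\widehat B]$ *low* if it lies in $[0,B]$. The down-step always ends at a low vertex, and an up-step never does. A *round* is a walk in $(\widehat A,\widehat B)$ that starts at a low vertex and consists of zero or more up-steps followed by one down-step. Every walk between low vertices is a concatenation of rounds.

**Claim.** For low $x$ and $y$, there is a round from $x$ to $y$ if and only if $y-x\in A$.

Suppose a round from $x$ to $y$ uses the up-steps given by $(\alpha_1,\rho_1),\dots,(\alpha_k,\rho_k)$. Put $\alpha=\sum_t\alpha_t$ and $\rho=\sum_t\rho_t$. Then
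$$y-x=M(\alpha-K)+\rho\qquad\text{and}\qquad|\rho|\le2B\alpha .$$
Let $\delta=|\alpha-K|$. If $\delta\ge1$, then
$$
M\delta\le|y-x|+|\rho|\le B+2B(K+\delta)\le(2K+3)B\delta<M\delta ,
$$
a contradiction. Hence $\alpha=K$ and $y-x=\rho\in A$.

Conversely, suppose $y-x=\sum_t\rho_t$ with $\sum_t\alpha_t=K$. Take the corresponding up-steps in any order. The position increases from $x\ge0$ to $KM+y\le\widehat B$, so it stays in $[0,\widehat B]$. The down-step then leads to $y$. This proves the claim.

For (2), a walk from $0$ to $\widehat B$ in $(\widehat A,\widehat B)$ extends by one down-step to a walk from $0$ to $B$. By the claim, its rounds give a walk from $0$ to $B$ in $(A,B)$. Conversely, a walk from $0$ to $B$ in $(A,B)$ is nonempty, since $B\ge1$. Replace each of its edges by a round. Just before its last down-step, the resulting walk is at $B+KM=\widehat B$.

For (3), a nonempty closed walk in $(\widehat A,\widehat B)$ must use the down-step, so it visits a low vertex. Started from that vertex, it is a nonempty concatenation of rounds. By the claim, it gives a nonempty closed walk in $(A,B)$. ∎

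## 4. Proof of Theorem 3

A walk can be guessed while storing only its current vertex. So solvability is in NPSPACE = PSPACE.

For hardness we reduce from the problem of Lemma 4. Given a block system, put
$$N=N_m,\qquad W=\max_{j,\gamma}|w_j(\gamma)|,\qquad C=(N+1)W+1 .$$
For every word $u$ and every $j\in[1,m]$,
$$
C|u|+w_j(u)=CN_j\iff |u|=N_j\text{ and }w_j(u)=0. \tag{1}
$$
Indeed, suppose the left side holds and $\delta=\bigl||u|-N_j\bigr|\ge1$. Then $C\delta=|w_j(u)|\le W(N_j+\delta)\le W(N+1)\delta<C\delta$, which is impossible. So $|u|=N_j$, and then $w_j(u)=0$. The other direction is immediate.

**Construction.** By downward recursion on $j$ we define a bound $B_j$, letter values $e_j:\Gamma\to\mathbb Z$, and a set $R_j$ of auxiliary steps. Start with
$$B_m=N,\qquad e_m(\gamma)=1,\qquad R_m=\emptyset .$$
For $j=m,\dots,1$, put $K_j=CN_j$ and $M_j=(2K_j+4)B_j$, and define
$$
\begin{aligned}
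B_{j-1}&=K_jM_j+B_j,\\
e_{j-1}(\gamma)&=M_j\bigl(C+w_j(\gamma)\bigr)+e_j(\gamma),\\
R_{j-1}&=\{-K_jM_j\}\cup\{K_jM_j+\rho:\rho\in R_j\}.
\end{aligned}
$$
Since $1\le C+w_j(\gamma)\le2K_j$, downward induction gives
$$
1\le e_j(\gamma)\le2B_j\quad(\gamma\in\Gamma),\qquad |\rho|\le B_j\quad(\rho\in R_j). \tag{2}
$$
For $j\in[0,m]$, let
$$A_j=\{e_j(u):u\in L_j\}\cup R_j .$$
The reduction outputs $(A_0,B_0)$. The sets $A_1,\dots,A_m$ may be exponentially large, but they are used only in the analysis.

**Size.** Since $L_0=\Gamma$, the set $A_0$ has at most $|\Gamma|+m$ elements. Also
$$B_{j-1}=(2K_j^2+4K_j+1)B_j\le7C^2N^2B_j ,$$
so $B_0\le N(7C^2N^2)^m$. By (2), all numbers in the recursion have polynomially many bits. Hence $(A_0,B_0)$ is computable in polynomial time.

**Correctness.** Fix $j\in[1,m]$. Apply Lemma 5 with $B=B_j$, $K=K_j$ and
$$
I=\bigl\{\bigl(C|u|+w_j(u),\ e_j(u)\bigr):u\in L_{j-1}\bigr\}\ \cup\ \bigl\{(K_j,\rho):\rho\in R_j\bigr\}.
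$$
The hypotheses follow from (2). A pair of the first kind has $\alpha\ge|u|\ge1$ and $0\le e_j(u)\le2B_j|u|\le2B_j\alpha$. A pair of the second kind has $\alpha=K_j\ge1$ and $|\rho|\le B_j$.

The lemma has $M=M_j$ and $\widehat B=B_{j-1}$. By additivity,
$$M_j\bigl(C|u|+w_j(u)\bigr)+e_j(u)=e_{j-1}(u).$$
The down-step and the pairs of the second kind give exactly $R_{j-1}$. Hence $\widehat A=A_{j-1}$.

To compute $A$, consider a sequence of pairs from $I$ whose first components sum to $K_j$.

- If it contains a pair of the second kind, it contains nothing else, since all first components are positive. These sequences contribute exactly $R_j$.
- Otherwise it comes from words $u_1,\dots,u_k\in L_{j-1}$. For $u=u_1\cdots u_k$, the condition on first components reads $C|u|+w_j(u)=CN_j$. By (1), this is equivalent to $u\in L_j$. The second components sum to $e_j(u)$, so these sequences contribute exactly $\{e_j(u):u\in L_j\}$.

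Hence $A=A_j$. By Lemma 5, $(A_{j-1},B_{j-1})$ is solvable exactly when $(A_j,B_j)$ is, and it is acyclic if $(A_j,B_j)$ is. It also has exactly one negative step.

Finally, $B_m=N$, and $A_m$ equals $\{N\}$ if $L_m\ne\emptyset$ and is empty otherwise. So $(A_m,B_m)$ is acyclic, and it is solvable exactly when $L_m\neq\emptyset$. By downward induction, the same holds for $(A_0,B_0)$, which has exactly one negative step. ∎

## 5. Proof of Theorem 1

**Upper bounds.** Reachability, coverability and boundedness are in PSPACE by (U1) and (U2). For termination, add a third counter that every action increments. By König's lemma, the original system terminates if and only if this 3-VAS is bounded, so (U2) applies.

For the lower bounds, let $(A,B)$ be an acyclic interval system with exactly one negative step, as in Theorem 3. Put
$$V=\{(a,-a):a\in A\}.$$
The map $x\mapsto(x,B-x)$ identifies the walks from $0$ in $(A,B)$ with the runs of $V$ from $(0,B)$.

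**Reachability and coverability.** The vector $(B,0)$ is reachable from $(0,B)$ exactly when $(A,B)$ is solvable. Every reachable vector has coordinate sum $B$, so covering $(B,0)$ is the same as reaching it. This proves item 1.

**Boundedness.** Add the action $(-B,B+1)$ to $V$, and keep the source $(0,B)$. The first use of this action can only be at $(B,0)$. If $(A,B)$ is unsolvable, the action is never used and the system is bounded. If $(A,B)$ is solvable, some sequence of actions leads from $(0,B)$ to $(0,B+1)$. The same sequence leads from $(0,B+k)$ to $(0,B+k+1)$ for every $k\ge0$, so the system is unbounded. Hardness follows because PSPACE is closed under complement.

**Termination.** Add the action $(-B,B)$ instead. If $(A,B)$ is solvable, there is a nonempty run from $(0,B)$ to itself, and hence an infinite run. Otherwise the new action is never used, and every run is finite because $(A,B)$ is acyclic.

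**Symmetric systems.** Put $M=B+1$. For each $a\in A\cup\{0\}$, take the *forward* action $(Ma+1,\,-Ma)$ and the *mirror* action $(-Ma,\,Ma+1)$. This 2-VAS is symmetric. We claim that it has a run from $(0,MB)$ to $(MB+B,0)$ if and only if $(A,B)$ is solvable.

Every action increases the coordinate sum by $1$, so such a run has exactly $B$ steps. Modulo $M$, the second counter counts the mirror actions used. It starts and ends at $0$ modulo $M$, and $B<M$, so no mirror action is used.

After $k\le B$ forward actions whose parameters $a$ sum to $x$, the vector is
$$(Mx+k,\ M(B-x)).$$
Since $0\le k<M$, this vector is nonnegative exactly when $0\le x\le B$. So the runs in question correspond to the walks of length exactly $B$ from $0$ to $B$ in $(A\cup\{0\},B)$. Such a walk exists exactly when $(A,B)$ is solvable, because a shortest solution has at most $B$ steps and can be padded with zero steps. This proves item 2. ∎

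## 6. Proof of Theorem 2

Membership in NL is (U1). The construction above uses exponentially large numbers, so hardness needs a different one. Its last step forces many nonnegative quantities to vanish by forcing their sum to vanish. This is the principle behind the controlling counter of Czerwiński and Orlikowski [4], used here without an additional counter.

We reduce from reachability in a directed graph with vertex set $[1,n]$, where $n\ge2$, from a vertex $s$ to a vertex $t$. Add a loop at $t$. Then $t$ is reachable from $s$ if and only if there is a walk from $s$ to $t$ with exactly $n$ edges.

**Construction.** Let $M=20n^3$. For $i\in[0,n]$ and $v\in[1,n]$, define
$$H(i,v)=(i+1)M^3+i^2M^2+vM+iv .$$
For each $i\in[0,n-1]$ and each edge $(u,v)$, take the two actions
$$\bigl(-H(i,u),\ H(i+1,v)\bigr)\qquad\text{and}\qquad\bigl(H(i+1,v),\ -H(i,u)\bigr),$$
both *labelled* $(i,u,v)$. This 2-VAS is symmetric.

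Let $c_k$ denote the first counter if $k$ is even and the second if $k$ is odd. The source has $H(0,s)$ on $c_0$ and zero on the other counter. The target has $H(n,t)$ on $c_n$ and zero on the other counter. All numbers are $O(n^{10})$, so the unary instance is computable in logarithmic space.

A walk $s=v_0,v_1,\dots,v_n=t$ gives a run that, after $k$ steps, has $H(k,v_k)$ on $c_k$ and zero on the other counter. For the converse, fix any run from the source to the target. Let $\sigma_k$ be the sum of the counters after $k$ steps.

**The run has exactly $n$ steps.** Put $E=3n^2M^2$. Then
$$0\le H(i,v)-(i+1)M^3\le E\qquad\text{and}\qquad(n+3)E<M^3 .$$
Each action increases the sum by an amount between $M^3-E>0$ and $M^3+E$. So $\sigma_k$ is strictly increasing, and for $k\le n+1$, whenever $\sigma_k$ is defined,
$$
|\sigma_k-(k+1)M^3|\le(k+1)E<M^3-E. \tag{3}
$$
For $k<n$ this gives $\sigma_k<(n+1)M^3\le H(n,t)$. A run with more than $n$ steps would have $\sigma_{n+1}>(n+1)M^3+E\ge H(n,t)$. The final sum is $H(n,t)$, so the run has exactly $n$ steps.

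Number the steps $0,\dots,n-1$, and let step $k$ have label $(i_k,u_k,v_{k+1})$. Put $v_0=s$ and $u_n=t$.

**We have $i_k=k$ for all $k$.** Step $k$ subtracts at least $(i_k+1)M^3$ from one counter, and $\sigma_k<(k+2)M^3$ by (3). Hence $i_k\le k$. Comparing the initial and final sums gives
$$
H(0,s)+\sum_{k=0}^{n-1}\bigl(H(i_k+1,v_{k+1})-H(i_k,u_k)\bigr)-H(n,t)=0 .
$$
Expand each $H$. The $M^3$-terms cancel. The $M^2$-terms add up to
$$M^2\Bigl(\sum_{k=0}^{n-1}(2i_k+1)-n^2\Bigr)=-2M^2\sum_{k=0}^{n-1}(k-i_k).$$
There remain $2n+2$ terms $\pm(vM+iv)$, each of absolute value at most $2nM$. Their sum has absolute value at most $8n^2M<M^2$. Hence $\sum_k(k-i_k)=0$, and so $i_k=k$ for all $k$.

**Step $k$ subtracts from $c_k$ and adds to $c_{k+1}$.** Suppose $c_k\ge(k+1)M^3$ before step $k$, as is true for $k=0$. By (3), the other counter is then below $M^3$, so step $k$ cannot subtract from it. The step therefore subtracts from $c_k$ and adds at least $(k+2)M^3$ to $c_{k+1}$. The assertion follows by induction.

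**The edges form a walk.** For $k\in[0,n]$, put $d_k=v_k-u_k$ and
$$
D_k=\sum_{\substack{0\le i\le k\\ i\equiv k\ (\mathrm{mod}\ 2)}}d_i,\qquad
F_k=\sum_{\substack{0\le i\le k\\ i\equiv k\ (\mathrm{mod}\ 2)}}i\,d_i .
$$
Then $|F_k|\le(n+1)n^2<M$, and
$$
\sum_{\substack{0\le i\le k\\ i\equiv k\ (\mathrm{mod}\ 2)}}\bigl(H(i,v_i)-H(i,u_i)\bigr)=MD_k+F_k. \tag{4}
$$
For $k<n$, the left side of (4) is the value of $c_k$ just after step $k$. For $k=n$, it is the final value of $c_n$ minus $H(n,t)$. So it is nonnegative for every $k$, and by the choice of target it is zero for $k\in\{n-1,n\}$. Since $|F_k|<M$, we obtain
$$D_k\ge0\quad\text{for all }k,\qquad D_k=F_k=0\quad\text{for }k\in\{n-1,n\}.$$
Exchanging the order of summation gives
$$
\sum_{\substack{0\le i<k\\ i\equiv k\ (\mathrm{mod}\ 2)}}D_i
=\sum_{\substack{0\le i\le k\\ i\equiv k\ (\mathrm{mod}\ 2)}}\frac{k-i}{2}\,d_i
=\frac{kD_k-F_k}{2}.
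$$
For $k\in\{n-1,n\}$ the right side is zero, and every term on the left is nonnegative. These two values of $k$ cover both parities, so every $D_i$ is zero. Hence every $d_i$ is zero.

Thus $u_k=v_k$ for all $k\in[0,n]$. Each $(u_k,v_{k+1})$ is an edge, so $s=v_0,v_1,\dots,v_n=t$ is a walk in the graph. ∎

## References

1. M. Blondin, A. Finkel, S. Göller, C. Haase, P. McKenzie. Reachability in two-dimensional vector addition systems with states is PSPACE-complete. LICS 2015; arXiv:1412.4259.
2. W. Chen, B. Fu, Y. Fu. Reachability in five-dimensional vector addition systems is PSPACE-complete. arXiv:2610.40012, 2026.
3. Chen, Fu, Zheng. Improving reachability in vector addition systems through pumpability. CONCUR 2026; arXiv:2604.24095.
4. W. Czerwiński, Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. FOCS 2021.
5. M. Englert, R. Lazić, P. Totzke. Reachability in two-dimensional unary vector addition systems with states is NL-complete. LICS 2016; arXiv:1602.00477.
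6. J. Fearnley, M. Jurdziński. Reachability in two-clock timed automata is PSPACE-complete. ICALP 2013; *Information and Computation* 243, 2015.
7. C. Haase, S. Kreutzer, J. Ouaknine, J. Worrell. Reachability in succinct and parametric one-counter automata. CONCUR 2009.
8. J. Hopcroft, J.-J. Pansiot. On the reachability problem for 5-dimensional vector addition systems. *Theoretical Computer Science* 8, 1979.
9. Ł. Kamiński, S. Lasota. Reachability in 3-VAS. RP 2026; arXiv:2608.04786.
10. L. Rosier, H.-C. Yen. A multiparameter analysis of the boundedness problem for vector addition systems. *Journal of Computer and System Sciences* 32, 1986.
11. L. Stockmeyer, A. Meyer. Word problems requiring exponential time. STOC 1973.
12. X. Wang, H. Tan. Reachability in binary 3-VASS: singly exponential witnesses and PSPACE-completeness. arXiv:2612.10793, 2026.
13. Reachability in 3-VASS is PSPACE-complete. arXiv:2612.16994, 2026.
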